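\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\uP}{\overline{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xh}{\hat{x}}

\begin{document}

\title{A short proof of the tusk condition\\
for the normalized $p$-parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
Bj\"orn, Bj\"orn and Parviainen proved that a boundary point with an exterior
tusk is regular for the normalized $p$-parabolic equation, $1<p<\infty$, and
that Perron solutions inherit H\"older continuity there from the boundary data.
We obtain both conclusions from one explicit smooth barrier, which is a weighted
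average of the parabolic dilates of a Gaussian.
The proof needs no Harnack inequality, strong minimum principle, pasting or
iteration. It also shows that small H\"older exponents are preserved.

\medskip\noindent
\emph{Key words and phrases}: barrier, boundary regularity, H\"older continuity,
normalized $p$-parabolic equation, Perron solution, tusk condition.

\medskip\noindent
Mathematics Subject Classification (2020):
Primary: 35K61; Secondary: 35B65, 35D40, 35K92.
}

\section{Introduction}

A boundary point $\xi_0$ of a bounded open set $\Theta\subset\R^{n+1}$ is called
\emph{regular} if, for all continuous boundary data $f$, the upper Perron
solution $\uP f$ has the limit $f(\xi_0)$ at $\xi_0$.
This note concerns regularity for the \emph{normalized $p$-parabolic equation}
\begin{equation}\label{eq-main}
  u_t=\Delta u+(p-2)\frac{\langle D^2u\,\nabla u,\nabla u\rangle}{|\nabla u|^2},
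  \qquad 1<p<\infty,
\end{equation}
whose Perron theory was developed by Banerjee--Garofalo~\cite{BG15};
see also Ubostad~\cite{Ub}.

For $\xi=(x,t)$ we put $\|\xi\|=|x|+|t|^{1/2}$.
A function $f$ is \emph{H\"older continuous} at $\xi_0=(0,0)$ with exponent
$\gamma>0$ if $|f(\xi)-f(\xi_0)|=O(\|\xi\|^\gamma)$ as $\xi\to\xi_0$.
We give a new proof of the main theorem of
Bj\"orn--Bj\"orn--Parviainen~\cite[Theorem~1.1]{BBP}, in the following slightly
sharper form.

\begin{thm}\label{thm-tusk}
\textup{(The tusk condition)}
Let $\xi_0=(0,0)\in\partial\Theta$, $\xh\in\R^n$ and $R,T>0$.
If $\Theta$ does not meet the tusk
\[
  V_T=\{(x,t): -T<t<0 \text{ and } |x-(-t)^{1/2}\xh|^2<R^2(-t)\},
\]
then $\xi_0$ is regular.
Furthermore, there is $\beta_0=\beta_0(n,p,\xh,R)>0$ such that every bounded
$f:\partial\Theta\to\R$ which is H\"older continuous at $\xi_0$ with exponent
$\gamma$ satisfies, for some constant $M$,
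\[
  |\uP f(\xi)-f(\xi_0)|\le M\|\xi\|^{\min\{\gamma,\beta_0\}}
  \quad\text{for all }\xi\in\Theta.
\]
\end{thm}

The tusk condition goes back to Effros--Kazdan~\cite{EK} for the heat equation.
Lieberman~\cite{Li} treated linear uniformly parabolic equations.
For linear equations, boundary estimates can also be obtained by iterating a
growth lemma, see Landis~\cite{La} and Cho--Dong--Kim~\cite{CDK}.

In \cite{BBP}, the barrier is a Perron solution in an auxiliary domain, and it
is compared with its own dilate.
This requires an exterior ball condition and the strong minimum principle, which
is derived from the weak Harnack inequality.
It also requires comparison principles in general domains, the barrier
characterization of regularity, and the independence of regularity from the
future. The H\"older estimate then follows by iteration and pasting.
For small $\gamma$ that argument gives the exponent $\gamma/2$, and a
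modification reaching every exponent below $\gamma$ is sketched there.

Here we write the barrier down. It is
\begin{equation}\label{eq-w}
  w(x,t)=\beta\int_0^{r_0}
  \Bigl(1-G\Bigl(\frac xr,\frac t{r^2}\Bigr)\Bigr)r^{\beta-1}\,dr,
  \qquad r_0=\tfrac12\sqrt T,
\end{equation}
where $G$ is a Gaussian with its pole at $(\xh,-1)$ and $G(0,0)=1$.
We choose $G$ to be a subsolution of all the linear equations obtained by
freezing the direction of the gradient in~\eqref{eq-main}.
This property survives integration, so $w$ is a supersolution.
Outside the tusk, the bracket in~\eqref{eq-w} is bounded, close to $1$ for
$r\ll\|\xi\|$, and close to $0$ for $r\gg\|\xi\|$.
When $\beta$ is small the intermediate scales carry little weight, and therefore
$w$ is comparable to $\|\xi\|^\beta$.
The same formula works in all of $\Theta$, both before and after the time $t=0$.

Gaussian subsolutions and their potentials were used for linear nondivergence
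equations by Landis~\cite[Chapter~3]{La}, and we take the kernel from there.
For $p\le2$ it coincides with the explicit solution of~\eqref{eq-main} in
Banerjee--Garofalo~\cite{BG13}.
Placing mass on a curve ending at the boundary point is the device behind
Lebesgue's spine, and barriers with a small degree of homogeneity are familiar
from Miller's work~\cite{Mi} on exterior cones.
Our contribution is the construction~\eqref{eq-w} and its direct estimate.
We have not been able to compare it with the details of~\cite{Li}, and we claim
no novelty for the existence of H\"older barriers for linear equations.

Sections~\ref{sect-prel} and~\ref{sect-Perron} contain the definitions and two
routine lemmas on comparison with smooth functions.
The barrier is constructed in Section~\ref{sect-tusk}.
The only result that we quote is the solvability of the Dirichlet problem in boxes.

\section{Preliminaries}\label{sect-prel}

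The symbols $\nabla$, $D^2$ and $\Delta$ refer to the variable $x\in\R^n$.
To each unit vector $\eta\in\R^n$ we associate the linear operator with constant
coefficients
\[
  L_\eta\varphi=\varphi_t-\Delta\varphi-(p-2)\langle D^2\varphi\,\eta,\eta\rangle.
\]

\begin{deff}\label{def-visc}
A continuous function $h$ in an open set $U\subset\R^{n+1}$ is a
\emph{viscosity subsolution} of~\eqref{eq-main} if the following holds.
Whenever $\varphi\in C^2(U)$ and $h-\varphi$ attains its maximum at $\xi\in U$,
we have $L_\eta\varphi(\xi)\le0$ for some unit vector $\eta$, where
$\eta=\nabla\varphi(\xi)/|\nabla\varphi(\xi)|$ if $\nabla\varphi(\xi)\ne0$.
If both $h$ and $-h$ are viscosity subsolutions, then $h$ is a
\emph{viscosity solution}.
\end{deff}

This is the definition in \cite{BBP}, with the extreme eigenvalues of
$D^2\varphi$ written as extrema of $\langle D^2\varphi\,\eta,\eta\rangle$.
Only strict maxima are tested there, which makes no difference since one can add
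$|\cdot-\,\xi|^4$ to $\varphi$.
If $h$ is a viscosity solution, then so are $c\pm h$ for $c\in\R$.

A \emph{box} is a set $Q=D\times(t_1,t_2)$, where $D$ is a product of $n$ bounded
open intervals. Its parabolic boundary is
$\partial_pQ=(D\times\{t_1\})\cup(\partial D\times[t_1,t_2])$.
The following is a special case of Banerjee--Garofalo~\cite[Theorem~2.6]{BG15}.
It is also used in~\cite{BBP}.

\begin{thm}\label{thm-box}
For every box $Q$ and every $g\in C(\partial_pQ)$, there is
$h\in C(\overline Q)$ which is a viscosity solution in $Q$ and equals $g$ on
$\partial_pQ$.
\end{thm}

\begin{deff}
Let $u:U\to(-\infty,\infty]$ be lower semicontinuous and finite on a dense set.
We call $u$ \emph{superparabolic} if, for each box $Q\Subset U$ and each
$h\in C(\overline Q)$ which is a viscosity solution in $Q$, the inequality
$h\le u$ on $\partial_pQ$ implies that $h\le u$ in $Q$.
\end{deff}

\begin{lem}\label{lem-smooth}
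A function $v\in C^2(U)$ is superparabolic in $U$ if it satisfies there
\begin{equation}\label{eq-super}
  L_\eta v\ge0\quad\text{for all unit vectors }\eta.
\end{equation}
\end{lem}

\begin{proof}
Let $Q$ and $h$ be as in the definition, with $h\le v$ on $\partial_pQ$, and put
$\varphi=v+\eps/(t_2-t)$.
If $h>v$ somewhere in $Q$, then $h-\varphi$ attains its maximum in $Q$ for small
$\eps>0$. This contradicts Definition~\ref{def-visc}, since
$L_\eta\varphi\ge\eps/(t_2-t)^2>0$ for all $\eta$.
\end{proof}

\section{Perron solutions}\label{sect-Perron}

\emph{From now on, $\Theta\subset\R^{n+1}$ is bounded and open.}

\begin{deff}
For bounded $f:\partial\Theta\to\R$, the \emph{upper Perron solution} is
$\uP f=\inf_{u\in\UU_f}u$. Here $\UU_f$ consists of the superparabolic functions
$u$ in $\Theta$ with $\liminf_{\Theta\ni\zeta\to\xi}u(\zeta)\ge f(\xi)$ at every
$\xi\in\partial\Theta$.
\end{deff}

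Clearly $\uP(f+c)=\uP f+c$ for $c\in\R$.

\begin{lem}\label{lem-Perron}
Let $f:\partial\Theta\to\R$ be bounded and let $v\in C^2(\Theta)$
satisfy~\eqref{eq-super}.
If $\liminf_{\Theta\ni\zeta\to\xi}v(\zeta)\ge|f(\xi)|$ at every
$\xi\in\partial\Theta$, then $|\uP f|\le v$ in $\Theta$.
\end{lem}

\begin{proof}
Lemma~\ref{lem-smooth} gives $v\in\UU_f$, so $\uP f\le v$.
It remains to show that $u+v\ge0$ for every $u\in\UU_f$. Suppose not.
The lower limits of $u+v$ at $\partial\Theta$ are nonnegative, so for small
$\eps>0$ the lower semicontinuous function $u+v+\eps t$ attains its minimum $m$
at some $\xi_1\in\Theta$. The function
\[
  \varphi(\xi)=v(\xi)+\eps t-m+|\xi-\xi_1|^4
\]
satisfies~\eqref{eq-super} in an open neighbourhood $U\subset\Theta$ of $\xi_1$,
and is thus superparabolic there.
Take a box $Q\Subset U$ containing $\xi_1$.
For some $\delta>0$ we have $u+\varphi\ge|\xi-\xi_1|^4\ge\delta$ on $\partial_pQ$.
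Let $h$ be given by Theorem~\ref{thm-box} with $g=\delta-\varphi$.
Then $h\le u$ and $\delta-h\le\varphi$ on $\partial_pQ$, and hence in $Q$.
Adding these inequalities at $\xi_1$ gives the contradiction
$\delta\le u(\xi_1)+\varphi(\xi_1)=0$.
\end{proof}

\section{The tusk condition}\label{sect-tusk}

\emph{In this section, $\xi_0=(0,0)\in\partial\Theta$ and
$\Theta\cap V_T=\varnothing$. We write $r_0=\frac12\sqrt T$ and
$\rho(\xi)=\min\{\|\xi\|,r_0\}$.}

\begin{lem}\label{lem-barrier}
There is $\beta_0=\beta_0(n,p,\xh,R)>0$ such that for each $0<\beta\le\beta_0$,
some $w\in C^\infty(\Theta)$ satisfies~\eqref{eq-super} and
\[
  \tfrac12\rho^\beta\le w\le\tfrac32\rho^\beta\quad\text{in }\Theta.
\]
\end{lem}

\begin{proof}
Let $\lambda=\min\{1,p-1\}$ and $a=(n+p-2)/(2\lambda)\ge\frac12$, and put
\[
  \Gamma(x,t)=\begin{cases}
     t^{-a}e^{-|x|^2/(4\lambda t)}, & \text{if } t>0,\\
     0, & \text{if } t\le0.
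  \end{cases}
\]
This function is smooth away from the origin, and
$\Gamma(x/r,t/r^2)=r^{2a}\Gamma(x,t)$ for $r>0$.
In particular, $\|\xi\|^{2a}\Gamma(\xi)$ is bounded. For $t>0$,
\[
  \Gamma_t=\Bigl(\frac{|x|^2}{4\lambda t^2}-\frac at\Bigr)\Gamma
  \quad\text{and}\quad
  D^2\Gamma=\Bigl(\frac{x\otimes x}{4\lambda^2t^2}-\frac{I}{2\lambda t}\Bigr)\Gamma.
\]
Our choices of $a$ and $\lambda$ thus give, for every unit vector $\eta$,
\[
  L_\eta\Gamma
  =\frac{(\lambda-1)|x|^2-(p-2)\langle x,\eta\rangle^2}{4\lambda^2t^2}\,\Gamma\le0.
\]
Hence $L_\eta\Gamma\le0$ everywhere away from the origin.

Set $G(x,t)=\Gamma(x-\xh,t+1)/\Gamma(-\xh,1)$ and
\[
  G_r(x,t)=G\Bigl(\frac xr,\frac t{r^2}\Bigr)
  =r^{2a}\,\frac{\Gamma(x-r\xh,t+r^2)}{\Gamma(-\xh,1)},
  \qquad
  w=\beta\int_0^{r_0}(1-G_r)\,r^{\beta-1}\,dr.
\]
The poles $(r\xh,-r^2)$, $0\le r\le r_0$, form a compact subset of
$V_T\cup\{\xi_0\}$, which does not meet $\Theta$.
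Each derivative of $G_r$ is therefore locally bounded in $\Theta$, uniformly for
$0<r\le r_0$, and we may differentiate under the integral sign.
Thus $w\in C^\infty(\Theta)$ and $L_\eta w\ge0$ for all $\eta$.

To estimate $w$, note that the tusk $V_4$ is an open neighbourhood of the pole
$(\xh,-1)$ of $G$, so $G$ is bounded outside $V_4$.
Also, $G(\xi)=O(1/\|\xi\|)$ at infinity because $2a\ge1$, and $G$ is smooth near
the origin with $G(0,0)=1$.
Hence there is $C=C(n,p,\xh,R)\ge1$ such that $G(\xi)\le C/\|\xi\|$ and
$|1-G(\xi)|\le C\|\xi\|$ for all $\xi\notin V_4\cup\{\xi_0\}$.
If $\xi=(x,t)\in\Theta$ and $0<r\le r_0$, then $\xi\notin V_{4r^2}$, that is,
$(x/r,t/r^2)\notin V_4$. Consequently,
\begin{equation}\label{eq-Gr}
  0\le G_r(\xi)\le\frac{Cr}{\|\xi\|}
  \quad\text{and}\quad
  |1-G_r(\xi)|\le\frac{C\|\xi\|}{r}.
\end{equation}
Now split the integral defining $w(\xi)$ at $\rho=\rho(\xi)\le\|\xi\|$.
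The part from $\rho$ to $r_0$ is absent unless $\rho=\|\xi\|$.
Since $\rho^\beta=\beta\int_0^\rho r^{\beta-1}\,dr$, we get for $\beta\le\frac12$ that
\begin{align*}
  |w(\xi)-\rho^\beta|
  &\le\beta\int_0^\rho G_r(\xi)\,r^{\beta-1}\,dr
     +\beta\int_\rho^{r_0}|1-G_r(\xi)|\,r^{\beta-1}\,dr\\
  &\le\frac{C\beta}{\rho}\int_0^\rho r^{\beta}\,dr
     +C\beta\rho\int_\rho^\infty r^{\beta-2}\,dr\\
  &=C\beta\Bigl(\frac1{1+\beta}+\frac1{1-\beta}\Bigr)\rho^\beta
   \le3C\beta\rho^\beta.
\end{align*}
The lemma follows with $\beta_0=1/(6C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tusk}]
Let $0<\beta\le\beta_0$, and let $w$ be given by Lemma~\ref{lem-barrier}.
Suppose that $\eps,K\ge0$ and
\begin{equation}\label{eq-data}
  |f-f(\xi_0)|\le\eps+K\rho^\beta\quad\text{on }\partial\Theta.
\end{equation}
As $\rho$ is continuous, Lemma~\ref{lem-Perron} applies to $f-f(\xi_0)$ and
$v=\eps+2Kw$. It yields
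\begin{equation}\label{eq-sol}
  |\uP f-f(\xi_0)|\le\eps+3K\rho^\beta\quad\text{in }\Theta.
\end{equation}

If $f$ is bounded and continuous at $\xi_0$, then for each $\eps>0$ there is $K$
for which~\eqref{eq-data} holds.
By~\eqref{eq-sol}, $\uP f(\xi)\to f(\xi_0)$ as $\Theta\ni\xi\to\xi_0$, so $\xi_0$
is regular.
If $f$ is bounded and H\"older continuous at $\xi_0$ with exponent $\gamma$,
then~\eqref{eq-data} holds with $\eps=0$, $\beta=\min\{\gamma,\beta_0\}$ and some
$K$. Since $\rho(\xi)\le\|\xi\|$, \eqref{eq-sol} gives the H\"older estimate with
$M=3K$.
\end{proof}

\begin{remark}
It is observed in \cite[Section~4]{BBP} that a geometric sequence of ellipsoids
can take the place of the tusk. The construction above covers this as well.
Let $E\subset\R^n\times(-\infty,0)$ be open and nonempty, let $0<q<1$, and assume
only that $\Theta$ misses the sets
\[
  \{(q^kx,q^{2k}t):(x,t)\in E\},\qquad k=0,1,\ldots.
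\]
Fix $\zeta\in E$, put $G=\Gamma(\,\cdot-\zeta)/\Gamma(-\zeta)$ and $r_0=1$, and
replace $G_r$ by $G_{q^k}$ for $q^{k+1}<r\le q^k$.
The poles and $\xi_0$ still form a compact set outside $\Theta$,
and~\eqref{eq-Gr} holds with $C$ depending on $n$, $p$, $E$, $\zeta$ and $q$.
The rest of the proof is unchanged.
\end{remark}

\end{document}
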